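\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bs}{\mathbf s}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}

\begin{document}

\title{On factorizations of the full twist in pure braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

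\begin{abstract}
Let $W$ be a finite Coxeter group. A Coxeter element attaches to each
reflection of $W$ a pure braid, the square of its dual generator. It has
been conjectured that the product of these braids, taken in some order,
is the full twist if and only if that order induces a prescribed cyclic
order on every parabolic subgroup of rank two. We prove this for all
infinite families of irreducible Coxeter groups and for $\sH_3$. In
particular, a product of the band generators $A_{ij}$ of the classical
pure braid group, each used once, is the full twist exactly when
$A_{ij},A_{ik},A_{jk}$ occur in this cyclic order for all $i<j<k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system with set of reflections $T$, and
let $c$ be a standard Coxeter element. The $c$-sorting word
$(s_1,\dots,s_N)$ of the longest element $w_0$ is the lexicographically
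first subword of $ccc\cdots$ which is a reduced word for $w_0$. Its
inversions $t_j=s_1\cdots s_{j-1}s_js_{j-1}\cdots s_1$ exhaust $T$.
Writing $\bs$ for the generator of the Artin group corresponding to
$s\in S$, we obtain pure braids
\begin{equation}\label{eq:y}
y_{t_j}=(\bs_1\cdots\bs_{j-1})\,\bs_j^2\,(\bs_1\cdots\bs_{j-1})^{-1}.
\end{equation}
These are the \emph{pure dual reflections}, the squares of the generators
of the dual braid monoid of \cite{BKL98} and \cite{Be03}. Their product
telescopes:
\begin{equation}\label{eq:twist}
y_{t_N}\cdots y_{t_1}=\bs_1\cdots\bs_N\,\bs_N\cdots\bs_1=:\zeta ,
\end{equation}
and the central element $\zeta$ is the \emph{full twist}.

Many other orderings of $T$ have the same product. A \emph{flat} is the
set of reflections of a rank two parabolic subgroup, standard or not.
Call an ordering of $T$ \emph{admissible} if its restriction to every
flat is a cyclic rotation of the restriction of $(t_N,\dots,t_1)$.
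According to \cite[Conjecture 9.1]{Ch26}, the orderings with product
$\zeta$ are precisely the admissible ones.

For the symmetric group, the $y_t$ are the twists along the edges and
diagonals of a convex polygon, as in the presentations of Margalit and
McCammond \cite{MM09}. For three points, \eqref{eq:twist} is the lantern
relation. Relations of this kind for more points have been obtained from
real line arrangements by Hironaka \cite{Hi12}. The conjecture describes
all those in which every twist is along a straight segment. It covers
orderings which do not come from sweeping out the segments by slope. For
instance,
\[
12,\ 13,\ 15,\ 25,\ 45,\ 14,\ 34,\ 35,\ 23,\ 24
\]
is admissible for the pentagon, although the four segments at the vertex
$1$ do not appear in their angular order.

We prove the conjecture in types $\sA_n$, $\sB_n$, $\sD_n$,
$\mathsf I_2(m)$ and $\sH_3$. The necessity of admissibility, which is
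the easy direction, is proved in all types. We do not prove sufficiency
for $\sE_6$, $\sE_7$, $\sE_8$, $\sF_4$ and $\sH_4$; the last two are
reduced to $\sE_6$ and $\sE_8$.

The difficulty is that a pure braid is not determined by the braids
obtained from it by forgetting a strand, so that induction does not apply
directly. We prove along with the theorem that certain arcs in a
punctured disk are disjoint. Disjointness can be recovered after a
puncture has been forgotten, provided that this puncture can be reached
from the boundary without crossing either arc. The argument works for
planar point sets with at most one point in the interior of their convex
hull, and this additional point gives access to type $\sD$.

\begin{notation}
The reflection representation of $W$ is denoted by $V$. For $t\in T$ we
let $\alpha_t$ be a root of $t$, viewed as a linear form on $V_\CC$, and
we let $M$ be the complement in $V_\CC$ of the hyperplanes
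$H_t=\ker\alpha_t$. Paths are multiplied from left to right. The full
twist in $\pi_1(M,x)$ is the class of the loop $e^{i\varphi}x$,
$0\le\varphi\le2\pi$.

The entries of an ordering are its \emph{letters}. An \emph{interval} is
a sequence of cyclically consecutive letters, without repetition.
Rotating an ordering affects neither admissibility nor the property of
having product $\zeta$, since $\zeta$ is central.
\end{notation}

\section{Pure dual reflections}\label{s:dual}

We begin with a geometric description of the braids $y_t$. Fix $x\in M$.
The \emph{slope} of $t\in T$ is
$\theta_t=\arg\alpha_t(x)\in\RR/\pi\ZZ$. We say that $x$ is
\emph{generic} if the slopes are pairwise distinct on each flat with at
least three elements. Two reflections of equal slope then form a flat, so
their roots are orthogonal.

Let $x$ be generic and $t\in T$. Move $x$ towards its orthogonal
projection onto $H_t$, go around $H_t$ on a small positively oriented
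circle, and return. Along the straight part of this loop the vector
$\Im(e^{-i\theta_t}v)$ is constant, and so are the roots orthogonal to
$\alpha_t$. Hence the loop lies in $M$. We denote its class by
$y_t\in\pi_1(M,x)$.

\begin{lemma}\label{lemma:tube}
Let $x$ be generic and $\theta\in\RR$. Let $U$ be the set of $v\in M$
such that $\Im(e^{-i\theta}\alpha_t(v))$ has the same sign as
$\Im(e^{-i\theta}\alpha_t(x))$ for all $t$ whose slope is not $\theta$.
Then $\pi_1(U,x)$ is free abelian on the $y_t$ of slope $\theta$.
\end{lemma}

\begin{proof}
The sign conditions define an open convex subset of $V_\CC$ which is
stable under the reflections of slope $\theta$. We obtain $U$ by removing
their hyperplanes, which are mutually orthogonal. On any compact subset
of $U$ we may first shrink the coordinates $\alpha_t$ of slope $\theta$,
and then contract linearly the component in the intersection of these
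hyperplanes. Hence the arguments of these coordinates identify
$\pi_1(U,x)$ with the fundamental group of a torus.
\end{proof}

After multiplying $x$ by a scalar, we may assume that $\Im x$ lies in a
chamber. We take it as the fundamental one and identify
$\pi_1(M/W)$ with the Artin group \cite{Br71}. As $\varphi$ goes from $0$
to $\pi$, the imaginary part of $e^{i\varphi}x$ crosses every wall once,
in the order of decreasing slopes in $(0,\pi)$, while all roots turn
counterclockwise. So this path represents $\bs_1\cdots\bs_N$ for a
reduced word of $w_0$. Sliding the loop $y_{t_j}$ along this path up to
the $j$-th wall and applying Lemma~\ref{lemma:tube} there, we see that
$y_{t_j}$ is given by \eqref{eq:y}. Therefore \eqref{eq:twist} says that,
\emph{for every generic $x$, the product of the $y_t$ in the order of
increasing slopes is $\zeta$}. Accordingly, an ordering is called
admissible for $x$ if on every flat it is a rotation of the order of
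increasing slopes.

The situation of the introduction is a special case. First, the
conjecture does not depend on $c$. Any two standard Coxeter elements are
related by moves which take an initial letter $s$ to the end. Up to
commutations, such a move changes the sorting word $(s,s_2,\dots,s_N)$
into $(s_2,\dots,s_N,w_0sw_0)$, see \cite[\S4]{CLS14}. This rotates the
sequence $(y_{t_j})$ and conjugates it by $\bs^{-1}$. Next, let $W$ be
irreducible of rank at least two, with Coxeter number $h$, and let
$c=c_+c_-$ be bipartite. Its sorting word is $c_+c_-c_+\cdots$ with $h$
factors. This is the word traced by a half circle in the Coxeter plane,
see \cite[\S\S3.17--3.19]{Hu90}. Thus we may take for $x$ an eigenvector
of $c$ with eigenvalue $e^{\pm2\pi i/h}$. Such a vector is generic, and we
call it a \emph{Coxeter point}.

We can now state the theorem.

\begin{theorem}\label{thm:main}
Let $W$ be a finite Coxeter group with a standard Coxeter element, and
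let $(r_1,\dots,r_N)$ be an ordering of $T$.
\begin{enumerate}
\item If $y_{r_1}\cdots y_{r_N}=\zeta$, then the ordering is admissible.
\item The converse holds if $W$ has no component of type $\sE_6$,
$\sE_7$, $\sE_8$, $\sF_4$ or $\sH_4$.
\end{enumerate}
\end{theorem}

Letters from different components commute, and a flat meeting two
components has only two elements. So we may assume that $W$ is
irreducible. Part (2) is then the combination of
Corollaries~\ref{cor:A}, \ref{cor:D} and \ref{cor:other}. Part (1) holds
at any generic point:

\begin{proposition}\label{prop:necessary}
If $x$ is generic, then every ordering with product $\zeta$ is
admissible.
\end{proposition}

\begin{proof}
Let $F$ be a flat with $m\ge3$ elements. The quotient of two of its roots
maps $M$ to $\CC\mathbb P^1$ minus $m$ real points, and it maps $x$ to a
non-real point. On fundamental groups it kills $\zeta$ and all $y_t$ with
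$t\notin F$. For $t\in F$, the image of $y_t$ reaches its puncture within
the half plane containing the base point. Indeed, on the straight part of
$y_t$ the number $e^{-i\theta_t}\alpha_t(v)$ is real and non-zero, while
$e^{-i\theta_t}\alpha_{t'}(v)$ is not real for $t'\in F\setminus\{t\}$.
Consequently any $m-1$ of these $m$ images form a basis of a free group.

The product of all $m$ images is trivial both in the given order and in
the order of increasing slopes. Rotate the two orders so that they end
with the same letter, and cancel it. By freeness, the remaining words
coincide.
\end{proof}

\section{Arcs in a punctured disk}\label{s:arcs}

Let $P\subset\CC$ be a finite set with no three points collinear. It is a
generic point for the symmetric group on $P$. We write $G_P$ for the pure
braid group based at $P$ and $\zeta_P$ for its full twist. Reflections
correspond to \emph{edges}, i.e.\ unordered pairs $pq$, and $y_{pq}$ is
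the full twist of $p$ and $q$ along the segment $[p,q]$. An ordering of
the edges is admissible if and only if
\begin{equation}\label{eq:triangle}
pq,\ pr,\ qr\ \text{ occur in this cyclic order for every
counterclockwise triangle }(p,q,r).
\end{equation}

Forgetting a point $p$ gives a homomorphism $G_P\to G_{P\setminus p}$.
It kills the $y_{pq}$, preserves the other generators and maps $\zeta_P$
to $\zeta_{P\setminus p}$. If $p$ is a vertex of $\conv P$, we also view
$G_{P\setminus p}$ as the subgroup of $G_P$ consisting of the braids
which take place in a small neighborhood of $\conv(P\setminus p)$.

Every braid is induced by a compactly supported isotopy of the plane. We
let it act on isotopy classes of arcs by the inverse of the final
homeomorphism. This is a left action. If $y(\gamma)$ denotes the full
twist along a simple arc $\gamma$ joining two points of $P$, then
$y(g\gamma)=g\,y(\gamma)\,g^{-1}$.

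A \emph{side} of $P$ is an ordered pair $(a,b)$ such that $(a,b,c)$ is
counterclockwise for all other $c\in P$. Fix a side and put
$Q=P\setminus\{a,b\}$. Choose a closed convex disk $D$ with
$[a,b]\subset\partial D$ and with $Q$ in its interior. From now on an
\emph{arc} is a simple arc from $a$ or $b$ to a point of $Q$, with
interior in $D\setminus(\partial D\cup Q)$, considered up to isotopy. The
group $G_Q$ acts on arcs. Two arcs are \emph{disjoint} if they have
representatives which meet at most in a common starting point. If an arc
from $a$ and an arc from $b$ are disjoint, then their twists commute.

The following facts are classical. They hold equally with $a$ and $b$
interchanged.

\begin{lemma}\label{lemma:artin}\leavevmode
\begin{enumerate}
\item An arc $\gamma$ from $a$ is determined by
$y(\gamma)\in G_{P\setminus b}$.
\item Let $\gamma_1,\dots,\gamma_k$ be arcs from $a$, one to each point
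of $Q$, such that
$y(\gamma_1)\cdots y(\gamma_k)=\zeta_{P\setminus b}\,\zeta_Q^{-1}$. Then
they are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $G_{P\setminus b}\to G_Q$ is the free group
$\pi_1(D\setminus Q,a)$. In it, $y(\gamma)$ is the loop which follows
$\gamma$, encircles its endpoint and returns, and
$\zeta_{P\setminus b}\zeta_Q^{-1}$ is the class of $\partial D$. The
centralizer of a free generator is the subgroup it generates. So the loop
determines $\gamma$ up to homotopy, hence up to isotopy
\cite[\S1.2.7]{FM12}. This is (1).

Artin's theorem \cite[Theorem 1.9]{Bi74} says that an endomorphism of
$\pi_1(D\setminus Q,a)$ which permutes the standard generators up to
conjugacy and fixes their product is induced by a braid. Together with
(1), it shows that the $\gamma_i$ are the images of a system of disjoint
arcs under one homeomorphism.
\end{proof}

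The next lemma is what makes induction on $|P|$ possible.

\begin{lemma}\label{lemma:witness}
Let $c,d,f\in Q$ be distinct. Let $\gamma$ be an arc from $b$ to $c$ and
$\delta$ an arc from $a$ to $d$, and assume that they become disjoint
when $f$ is forgotten. If some arc $\varepsilon$ ending at $f$ is
disjoint from $\gamma$ and from $\delta$, then $\gamma$ and $\delta$ are
disjoint.
\end{lemma}

\begin{proof}
Take geodesic representatives for a hyperbolic metric in which the points
of $Q$ are cusps and $a,b$ are ideal boundary points. They are pairwise
in minimal position, so $\varepsilon$ crosses neither $\gamma$ nor
$\delta$.

Suppose that $\gamma$ and $\delta$ cross. Once $f$ is forgotten, they are
no longer in minimal position. Since they have no common endpoint, the
bigon criterion \cite[\S1.2.7]{FM12} yields a disk in the interior of
$D$, bounded by a subarc of each, which contains no point of
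$Q\setminus f$. It must contain $f$, because the two arcs were in minimal
position. Now $\varepsilon$ starts outside this disk and ends inside it,
so it crosses $\gamma$ or $\delta$. This is a contradiction.
\end{proof}

\section{Planar point sets}\label{s:planar}

We keep the notation of Section~\ref{s:arcs} and fix an admissible
ordering of the edges of $P$. Its restriction to any subset of $P$ is
admissible.

\begin{lemma}\label{lemma:five}
Let $a,b,f,e\in P$ be the vertices of a convex quadrilateral in
counterclockwise order, and let $o$ be the intersection of its diagonals.
Suppose that $(be,O,af)$ is an interval, where no letter of $O$ contains
$a$ or $b$. Then $ef\in O$. Moreover, if $z\in P$ lies inside the
triangle with vertices $o,f,e$, then $ez\in O$ or $fz\in O$.
\end{lemma}

\begin{proof}
Rotate the ordering so that it starts with $ab$. By \eqref{eq:triangle}
we have $ae<be<af<bf$. The triangle $(a,f,e)$ places $ef$ between $ae$
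and $af$, and the triangle $(b,f,e)$ places it between $be$ and $bf$.
Hence $ef\in O$.

Now suppose that $ez,fz\notin O$, and rotate the ordering so that it
starts with $af$. It then ends with $(be,O)$. We apply
\eqref{eq:triangle} to five counterclockwise triangles in turn:
\[
\begin{array}{ll}
(f,e,z):& fz<ez,\\
(a,f,z):& af<az<fz,\\
(b,z,e):& ez<bz<be,\\
(a,z,e):& az<ae<ez,\\
(b,f,z):& fz<bf<bz.
\end{array}
\]
Thus the three intervals from $af$ to $bf$, from $az$ to $bz$ and from
$ae$ to $be$ cover all letters outside $O$. By \eqref{eq:triangle}, none
of them contains $ab$. This contradicts $ab\notin O$.
\end{proof}

Let $(a,b)$ be a side. A letter is \emph{inner} if both its endpoints lie
in $Q$. Consider an interval $I$ which does not contain $ab$. To each of
its letters $vc$ with $v\in\{a,b\}$ we attach the arc
$\gamma_{vc}=g[v,c]$, where $g\in G_Q$ is the product of the inner
letters preceding $vc$ in $I$. Moving the inner letters to the right
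gives
\begin{equation}\label{eq:comb}
\prod_{r\in I}y_r=\prod_{vc\in I}y(\gamma_{vc})\cdot
\prod_{r\in I\text{ inner}}y_r ,
\end{equation}
with all products taken in the order of $I$. If $I$ is shortened, the
remaining arcs are changed by a common element of $G_Q$. So the
disjointness of two of them depends only on the letters in between.

\begin{proposition}\label{prop:planar}
Assume that at most one point of $P$ lies in the interior of $\conv P$.
Then every admissible ordering has the following properties.
\begin{enumerate}
\item[(A)] Its product is $\zeta_P$.
\item[(B)] Let $(a,b)$ be a side and $I$ an interval not containing $ab$.
If $bc$ precedes $ad$ in $I$, then $\gamma_{bc}$ and $\gamma_{ad}$ are
disjoint.
\item[(C)] For $(a,b)$ and $I$ as in \textup{(B)}, the product of $I$
lies in $G_{P\setminus b}\,G_{P\setminus a}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis passes to subsets. We use induction on $|P|$, the case
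$|P|\le2$ being trivial. Fix a side $(a,b)$, rotate the ordering so that
it starts with $ab$, and let $I_0$ consist of all other letters.

Apply (A) to $P\setminus b$, $P\setminus a$ and $Q$. By \eqref{eq:comb},
the arcs of $I_0$ satisfy
\begin{equation}\label{eq:stars}
\prod_{ac\in I_0}y(\gamma_{ac})=\zeta_{P\setminus b}\,\zeta_Q^{-1},
\qquad
\prod_{bc\in I_0}y(\gamma_{bc})=\zeta_{P\setminus a}\,\zeta_Q^{-1}.
\end{equation}
By Lemma~\ref{lemma:artin}, the arcs $\gamma_{ac}$ are pairwise disjoint,
and so are the arcs $\gamma_{bc}$.

We first deduce (A) and (C) from (B). By (B), the factors
$y(\gamma_{ad})$ in \eqref{eq:comb} can be moved to the left of all
factors $y(\gamma_{bc})$. This gives (C). For $I=I_0$ it shows, together
with \eqref{eq:stars}, that the product of the ordering is
\[
y_{ab}\,\zeta_{P\setminus b}\,\zeta_Q^{-1}\,\zeta_{P\setminus a}.
\]
So all admissible orderings starting with $ab$ have the same product. One
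of them is a rotation of the order of increasing slopes, whose product is
$\zeta_P$. This gives (A).

It remains to prove (B). We may assume that $I=(bc,O,ad)$, and we use a
second induction on the length of $O$. By \eqref{eq:triangle}, the letter
$ac$ precedes $bc$ in $I_0$, and $bd$ follows $ad$. In particular
$c\ne d$. For every $f\in Q\setminus\{c,d\}$, the two arcs in question
become disjoint when $f$ is forgotten, by (B) for $P\setminus f$. By
Lemma~\ref{lemma:witness}, it is therefore enough to find an arc which
ends at such a point $f$ and is disjoint from both.

Suppose that $O$ contains a letter $af$ or $bf$. Then $f\ne c,d$. The arc
of this letter is disjoint from one of $\gamma_{bc},\gamma_{ad}$ because
it has the same starting point, and from the other by the second
induction. So we are done in this case.

From now on all letters of $O$ are inner. Let $g\in G_Q$ be their
product. We must show that $[b,c]$ and $g[a,d]$ are disjoint. Let
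$f,e\in Q$ be the points such that $(a,f)$ is a side of $P\setminus b$
and $(e,b)$ is a side of $P\setminus a$.

\emph{Case 1: $d\ne f$.} Let $g'$ be the product of those letters of $O$
which do not contain $f$. In the ordering of $P\setminus b$, the interval
$(O,ad)$ does not contain $af$. Apply \eqref{eq:comb} and (B) to this
interval and the side $(a,f)$. They show that $g=wg'$, where $w$ is a
product of twists which commute with $y(g'[a,d])$. Hence
$y(g[a,d])=y(g'[a,d])$, and $g[a,d]=g'[a,d]$ by
Lemma~\ref{lemma:artin}.

The arc $g'[a,d]$ lies in a small neighborhood of
$\conv(P\setminus\{b,f\})$. This convex set and the segment $[b,f]$ lie
on opposite sides of the line through $a$ and $f$, and they meet that
line only in $a$ and in $f$, respectively. So $[b,f]$ is disjoint from
$g[a,d]$. If $c=f$, this is the claim. Otherwise $[b,f]$ is also disjoint
from $[b,c]$, and Lemma~\ref{lemma:witness} applies.

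\emph{Case 2: $c\ne e$.} This is the mirror image of Case 1. Let $g'$ be
the product of those letters of $O$ which do not contain $e$. Apply
\eqref{eq:comb} and (B) to the interval $(bc,O)$ and the side $(e,b)$ of
$P\setminus a$. We get $g=wg'$ with $w$ commuting with $y_{bc}$, so that
$g^{-1}[b,c]=g'^{-1}[b,c]$. As before, this arc is disjoint from $[a,e]$.
Hence it is disjoint from $[a,d]$, either because $d=e$ or by
Lemma~\ref{lemma:witness}.

\emph{Case 3: $d=f$ and $c=e$.} Now $e\ne f$, and the definition of these
points shows that $a,b,f,e$ are the vertices of a convex quadrilateral in
counterclockwise order. The segments $[a,f]$ and $[b,e]$ meet $\conv Q$
only in their endpoints.

Let $O'$ be the interval complementary to $O$ in the ordering of $Q$, and
let $k$ be its product. By (A) for $Q$ we have $g^{-1}=k\zeta_Q^{-1}$. So
we must show that $[a,f]$ is disjoint from $k\gamma$, where
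\[
\gamma=\zeta_Q^{-1}[b,e].
\]
This arc is obtained by dragging $[b,e]$ along a full counterclockwise
turn of $\conv Q$. Thus it starts at $b$, passes beyond $f$, and runs
counterclockwise around the far side of $\conv Q$ to $e$. It meets
$\conv Q$ only in $e$, and it is disjoint from $[a,f]$. Note that an arc
which meets $\conv Q$ only in a vertex $p$ is fixed by
$G_{Q\setminus p}$.

Suppose first that $(e,f)$ is a side of $Q$. By Lemma~\ref{lemma:five},
$ef\notin O'$. So (C) for $Q$ gives $k=k_1k_2$ with
$k_1\in G_{Q\setminus f}$ and $k_2\in G_{Q\setminus e}$. Then
$k\gamma=k_1\gamma$ is disjoint from $k_1[a,f]=[a,f]$, as required.

Otherwise some $z\in Q$ lies on the same side of the line through $e$ and
$f$ as $a$ and $b$. By the choice of $e$ and $f$, it lies inside the
triangle $o,f,e$ of Lemma~\ref{lemma:five}. It is therefore an interior
point of $\conv P$, and hence the only such point. It follows that
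$(e,z)$ and $(z,f)$ are sides of $Q$. The arc $[a,z]$ meets $\conv Q$
only in $z$, and it is disjoint from $[a,f]$ and from $\gamma$. By
Lemma~\ref{lemma:five} there are two possibilities.
\begin{itemize}
\item If $ez\notin O'$, then (C) gives $k=k_1k_2$ with
$k_1\in G_{Q\setminus z}$ and $k_2\in G_{Q\setminus e}$. The arc
$[a,z]=k_1[a,z]$ is disjoint from $[a,f]$ and from $k_1\gamma=k\gamma$.
\item If $fz\notin O'$, then (C) gives $k=k_1k_2$ with
$k_1\in G_{Q\setminus f}$ and $k_2\in G_{Q\setminus z}$. The arc
$k[a,z]=k_1[a,z]$ is disjoint from $k\gamma$ and from $k_1[a,f]=[a,f]$.
\end{itemize}
In both situations Lemma~\ref{lemma:witness}, applied to the point $z$,
shows that $[a,f]$ and $k\gamma$ are disjoint. This proves (B).
\end{proof}

\begin{corollary}\label{cor:A}
Theorem~\ref{thm:main} holds in type $\sA_{n-1}$.
\end{corollary}

\begin{proof}
The coordinates of a Coxeter point are the vertices of a regular $n$-gon,
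so Proposition~\ref{prop:planar} applies.
\end{proof}

\section{Groups of type $\sD$}\label{s:D}

Let $W$ be of type $\sD_n$ with $n\ge4$, and put $m=n-1$. The roots are
$\pm v_i\pm v_j$. We may take a Coxeter point $x=(x_1,\dots,x_m,0)$ for
which $R=\{\pm x_1,\dots,\pm x_m\}$ is the vertex set of a regular
$2m$-gon.

Call the edges joining $p$ and $-p$ \emph{diameters}. Every other edge of
$R\cup\{0\}$ determines a reflection of the same slope. The edges $pq$
and $(-p)(-q)$ of $R$ give the same reflection, of root $v_i\pm v_j$ with
$i,j\le m$. The edges $p0$ correspond bijectively to the reflections of
root $v_i\pm v_n$. We use edges as names for their reflections. A
triangle none of whose edges is a diameter gives a flat of type $\sA_2$.
Hence an admissible ordering of $T$ satisfies \eqref{eq:triangle} for all
these triangles. We show that there is room for the diameters as well.

\begin{lemma}\label{lemma:diameter}
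Fix an admissible ordering of $T$ and a point $p\in R$. Let
$q_1,\dots,q_{m-1}$ be the vertices strictly between $p$ and $-p$ in
counterclockwise order, and put $u_j=pq_j$ and $w_j=p(-q_j)$. Then a new
letter $\ell$ can be inserted so that $u_j,\ell,w_j$ occur in this cyclic
order for all $j$.
\end{lemma}

\begin{proof}
Let $j<k$, and put $r=q_jq_k$ and $r'=q_j(-q_k)$. The counterclockwise
triangles $(p,q_j,q_k)$, $(p,-q_j,-q_k)$, $(p,q_j,-q_k)$ and
$(p,q_k,-q_j)$ give the cyclic orders
\[
(u_j,u_k,r),\qquad(w_j,w_k,r),\qquad(u_j,w_k,r'),\qquad(u_k,w_j,r').
\]
Consequently, neither of the cyclic orders
\begin{equation}\label{eq:forbidden}
(u_j,w_j,u_k,w_k),\qquad(u_j,w_k,w_j,u_k)\qquad(j<k)
\end{equation}
can occur: the first leaves no place for $r'$, and the second none for
$r$. Note that the first is symmetric in $j$ and $k$.

Place the letters on a circle, and let $B_j$ be the closed circular arc
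from $w_j$ to $u_j$. We must show that the $B_j$ do not cover the circle.
Suppose they do. Choose a minimal subcover, and in it the member $B_k$
with the largest index. Its endpoint $u_k$ lies in another member $B_j$,
and $j<k$. So $w_j,u_k,u_j$ occur in this cyclic order. If $w_k$ lies
between $w_j$ and $u_k$, then $B_k\subset B_j$, against minimality. If it
lies between $u_k$ and $u_j$, we get the first order in
\eqref{eq:forbidden}. If it lies between $u_j$ and $w_j$, we get the
second.
\end{proof}

To compare the two braid groups, consider the open set
\[
M^\circ=\{v\in M\mid v_1\cdots v_m\ne0\}
\]
and the map $\iota\colon v\mapsto(v_1,-v_1,\dots,v_m,-v_m,v_n)$ from
$M^\circ$ to the configuration space of $2m+1$ points.

\begin{lemma}\label{lemma:iota}
The homomorphism $\iota_*$ is injective on $\pi_1(M^\circ,x)$.
\end{lemma}

\begin{proof}
Forgetting $v_n$ fibers $M^\circ$ over the hyperplane complement of type
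$\sB_m$, with fiber $\CC\setminus R$. This is a pull-back of the
fibration of configuration spaces which forgets the last point. The
fundamental group of the fiber injects into the pure braid group on
$2m+1$ strands. That of the base injects into $G_R$, because the Artin
group of type $\sB_m$ embeds into that of type $\sA_{2m-1}$ \cite{Cr99}.
The lemma follows.
\end{proof}

\begin{corollary}\label{cor:D}
Theorem~\ref{thm:main} holds in type $\sD_n$.
\end{corollary}

\begin{proof}
Take an admissible ordering of $T$. Insert each diameter $p(-p)$ as in
Lemma~\ref{lemma:diameter}, and replace each reflection by its one or two
edges, written consecutively. We obtain an ordering of all edges of
$R\cup\{0\}$. Since $q_j(-p)$ and $p(-q_j)$ name the same reflection,
condition \eqref{eq:triangle} now holds for the triangles $(p,q_j,-p)$
and their negatives too. Only the collinear triples $\{p,0,-p\}$ remain.

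Move each $x_i$ slightly, leaving $-x_i$ and $0$ in place. For each $i$
we choose the direction so that the new triangle $\{x_i,0,-x_i\}$ has the
orientation for which \eqref{eq:triangle} holds. The orientations of the
other triangles do not change. The resulting set $P$ has no three
collinear points and has exactly one interior point, and our ordering is
admissible for it. By Proposition~\ref{prop:planar}, its product is
$\zeta_P$. We identify $G_P$ with the pure braid group at $\iota(x)$ by
means of this small motion.

The loops $y_t$ and $\zeta$ lie in $M^\circ$. The map $\iota_*$ sends
$y_t$ to $y_{pq}y_{(-p)(-q)}$ or to $y_{p0}$, according to the edges of
$t$, and it sends $\zeta$ to $\zeta_P$. The twist along the $i$-th
diameter is the image of the following loop $d_i$ in $M^\circ$. First move
$v_n$ a little away from $0$, perpendicularly to $x_i$, to that side of
the diameter on which $0$ lies in $P$. Then move $v_i$ straight towards
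$0$ and around $0$ on a circle of radius less than $|v_n|$. Finally move
both coordinates back. This loop is trivial in $\pi_1(M,x)$, since
$v_i=0$ is not a hyperplane of $W$ and so the small circle can be filled.

By Lemma~\ref{lemma:iota}, the product of the $y_t$ and the $d_i$ in our
order equals $\zeta$ in $\pi_1(M^\circ,x)$. Passing to $\pi_1(M,x)$
deletes the $d_i$ and gives the assertion.
\end{proof}

\section{Other groups}\label{s:other}

The remaining cases are obtained by folding. Let $(W',W)$ be of type
\[
(\sB_n,\sA_{2n-1}),\qquad(\sH_3,\sD_6),\qquad(\sF_4,\sE_6)
\qquad\text{or}\qquad(\sH_4,\sE_8).
\]
There is an embedding $W'\subset W$ which sends each simple reflection to
a product of commuting simple reflections, and a bipartite Coxeter
element to a bipartite Coxeter element. There is also a $W'$-equivariant
embedding $V'\subset V$, compatible with the fundamental chambers, such
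that the hyperplanes of $W$ cut out on $V'$ exactly the hyperplanes of
$W'$. For $\sB_n$ and $\sF_4$, the subspace $V'$ is the fixed space of
the diagram automorphism. For $\sH_3$ and $\sH_4$, see \cite[\S3]{Lu83}
and \cite{MP93}. The inclusion $M'\subset M$ induces the corresponding
homomorphism of Artin groups, which is injective by a theorem of Crisp
\cite{Cr99}.

\begin{proposition}\label{prop:fold}
If every admissible ordering for $W$ has product $\zeta$, then the same
is true for $W'$.
\end{proposition}

\begin{proof}
A Coxeter point $x$ of $W'$ is also one of $W$. For a reflection $t'$ of
$W'$, let its \emph{block} be the set of $t\in T$ with
$H_t\cap V'_\CC=H_{t'}$. The blocks partition $T$, and all members of the
block of $t'$ have slope $\theta_{t'}$. The loop $y_{t'}$ lies in the set
$U$ of Lemma~\ref{lemma:tube} for this slope. It winds once around each
hyperplane of its block and around no other. So its image is the product
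of the commuting elements $y_t$ of the block. The full twist maps to the
full twist.

Given an admissible ordering for $W'$, replace every letter by its block.
The members of a flat of $W$ with three elements have distinct slopes,
and so lie in distinct blocks. The three corresponding reflections of
$W'$ have linearly dependent roots, hence belong to one flat of $W'$, and
they have the same slopes. Thus the new ordering is admissible for $W$.
Its product is the full twist, and we conclude by injectivity.
\end{proof}

\begin{corollary}\label{cor:other}
Theorem~\ref{thm:main} holds in types $\sB_n$, $\sH_3$ and
$\mathsf I_2(m)$.
\end{corollary}

\begin{proof}
For $\sB_n$ and $\sH_3$, combine Proposition~\ref{prop:fold} with
Corollaries~\ref{cor:A} and \ref{cor:D}. In a dihedral group $T$ is
itself a flat, so the admissible orderings are the rotations of
$(t_N,\dots,t_1)$.
\end{proof}

By Proposition~\ref{prop:fold}, the conjecture for all finite Coxeter
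groups would follow from the three cases $\sE_6$, $\sE_7$ and $\sE_8$,
which we leave open.

\end{document}
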